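\documentclass[10pt]{article}
\usepackage[letterpaper,margin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\AB}{\textnormal{\textsc{AdaptiveBarriers}}}
\newcommand{\hmax}{h_{\max}}

\title{A Lower Bound of 4 for Online Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the absolute competitive ratio of online strip packing, for which the best known bounds are $(3+\sqrt5)/2\approx2.618$ and $6.4786$, both due to Yu, Mao, and Xiao. Their lower bound is the most that can be obtained from the classical inputs, which mix very thin items with items of full width. We prove that every deterministic online algorithm has competitive ratio at least $4$. Our adversary, \AB, releases items of almost full width and decides only after each placement whether the item will obstruct the thin items that follow. The bound also holds for online scheduling of parallel jobs. A matching algorithm shows that $4$ is the exact ratio of both problems when the items of width at most $1/2$ have total width at most $1$, a class that contains the classical inputs. For arbitrary inputs, local charging with bounded credit gives the improved upper bounds $(10+2\sqrt{21})/3<6.389$ for strip packing and $6$ for parallel jobs.
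\end{abstract}

\section{Introduction}

An online strip packing algorithm receives a list of rectangles and has to give each one its final position in a unit-width strip before it sees the next. Rectangles may be neither rotated nor overlapped, and the aim is to keep the packing low. We consider the absolute competitive ratio, so heights are unbounded and a single rectangle may be as tall as the optimal packing. The algorithm must therefore keep long vertical stretches available for tall items while also finding room for wide ones.

The problem goes back to Brown, Baker, and Katseff~\cite{BBK}, who proved a lower bound of $2$, and to Baker and Schwarz~\cite{BS}, who gave a $6.99$-competitive algorithm. The best bounds to date are $(3+\sqrt5)/2$~\cite{YMX16} and $6.4786$~\cite{YMX17}; see~\cite{BEMRV,HJSW} for recent accounts. The known lower bounds use \emph{primitive} inputs, in which every item has either full width or negligible width. Harren and Kern~\cite{HK} gave a $(3+\sqrt5)/2$-competitive algorithm for such inputs, so this approach is exhausted. It has remained open whether the same ratio is attainable in general. We show that it is not: no ratio below $4$ is attainable.

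Call an input \emph{slim} if its items of width at most $1/2$ have total width at most $1$. Slim inputs generalize primitive ones by letting the wide items have any width above $1/2$. We determine their optimal ratio exactly. For arbitrary inputs we improve both bounds, but we do not close the gap. Table~\ref{tab:results} lists the results.

\begin{table}[H]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
problem & lower bound & upper bound\\
\midrule
strip packing, previous bounds & $2.618\ldots$ \cite{YMX16} & $6.4786$ \cite{YMX17}\\
\midrule
strip packing & $4$ (Theorem~\ref{thm:lower}) & $6.3883\ldots$ (Theorem~\ref{thm:strip})\\
parallel jobs & $4$ (Theorem~\ref{thm:lower}) & $6$ (Theorem~\ref{thm:jobs})\\
either problem, slim inputs & $4$ (Theorem~\ref{thm:lower}) & $4$ (Theorem~\ref{thm:slim})\\
\bottomrule
\end{tabular}
\caption{Absolute competitive ratios of deterministic algorithms.}
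\label{tab:results}
\end{table}

\paragraph{Our approach.}
Our accounting resembles Rasmussen's analysis of online square packing with gravity~\cite{Rasmussen}. In that analysis, large items are charged to their own area, and the waste caused by small items is carried as a credit. The credit is repaid phase by phase, so that it never builds up. The same paper shows that alternating tall thin rectangles with flat wide ones forces a high packing when items have to be lowered from above.

Without that restriction, an algorithm can answer the alternating input by setting aside a stretch of the strip for the tall items. We treat the total length of these stretches as a credit and ask when it can be kept proportional to the longest one. The answer is that ratio $4$ is needed. Below $4$, the proportion grows by a fixed amount in every phase until the algorithm fails.

The difficulty is that flat items must obstruct the algorithm without obstructing the optimum. We arrange this through their widths. After a flat item has been placed, the adversary can still choose whether all later thin items fit beside it or none does. It turns only a small fraction of the flat items into obstacles, selected according to where the algorithm put them. Offline, these few items are moved to the top at little cost.

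For the strip packing upper bound we use shelves of two unequal heights in each height class and show that the credit for one shelf covers both kinds. For parallel jobs we use the credit in its original role, with a sequence of time windows, in which the jobs of each phase repay credit left by the preceding one.

\paragraph{Related work.}
The lower bound of $2$ was raised to $2.25$ by Johannes~\cite{Johannes}, to $2.43$ by Hurink and Paulus~\cite{HP08}, to $2.457$ by Kern and Paulus~\cite{KP}, to $2.589$ by Harren and Kern~\cite{HK}, and to $2.618$ by Yu, Mao, and Xiao~\cite{YMX16}. For parallel jobs, ratios $12$ and $7$ were obtained in~\cite{Johannes} and~\cite{YZ}. Hurink and Paulus~\cite{HP11} and Ye, Han, and Zhang~\cite{YHZ} reached $7/2+\sqrt{10}\approx6.6623$ by stacking the wide items and packing the others onto shelves by First Fit. The bound $6.4786$~\cite{YMX17} also comes from a shelf algorithm, and Section~\ref{sec:strip} stays within this framework. The asymptotic ratio, for items of bounded height, is a different quantity and is below $1.59$~\cite{HIYZ}.

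Two devices in our lower bound are known from other problems. Choosing item sizes by a binary search driven by the algorithm's decisions is a technique from online bin packing; see Balogh et al.~\cite{BBDEL}. Our treatment of the final recurrence resembles the proof of the lower bound for online bidding; see~\cite{CKNY}.

In online \emph{demand} strip packing, rectangles may be sliced vertically, and ratio $11/3$ is achievable~\cite{BEMRV,HJSW}. Since $4>11/3$, our lower bound shows that the optimal ratio is strictly larger when slicing is forbidden.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the two problems. Section~\ref{sec:adversary} describes the adversary and packs its input offline. Section~\ref{sec:analysis} proves the inequality that links consecutive phases, deduces the lower bound, and gives the matching algorithm for slim inputs. Section~\ref{sec:upper} treats arbitrary inputs.

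\section{Preliminaries}\label{sec:prelim}

An input $\sigma$ is a finite list of items, each with a width $w\in(0,1]$ and a height $h>0$. In \emph{strip packing}, each item is placed on arrival as an axis-parallel rectangle in $[0,1]\times[0,\infty)$, and different items must have disjoint interiors. If the bottom of an item is at height $z$, we call $[z,z+h]$ its \emph{extent}. The cost of a packing is the highest point of any extent.

In \emph{parallel job scheduling} there are $m$ identical machines. An item is a job that needs $wm$ machines, not necessarily adjacent, for an uninterrupted time $h$. Its extent is its execution interval, which is fixed on arrival. The \emph{load} at a time is the total width of the jobs running then, and it may not exceed $1$. A job no longer contributes to the load at its completion time. The cost is the makespan.

We write $\OPT(\sigma)$ for the offline optimum of the problem at hand. A deterministic online algorithm $\mathcal A$ is \emph{$\rho$-competitive} if $\mathcal A(\sigma)\le\rho\OPT(\sigma)$ for every $\sigma$.

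Two items \emph{conflict} if their widths sum to more than $1$. In both problems, the extents of conflicting items have disjoint interiors. An item is \emph{wide} if $w>1/2$ and \emph{narrow} otherwise. Let $A$ be the total area, $\hmax$ the largest height, and $W$ the total height of the wide items. Then
\begin{equation}
\OPT(\sigma)\ge\max\{A,\hmax,W\}.
\label{eq:opt}
\end{equation}

\section{The \AB{} Adversary}\label{sec:adversary}

The adversary has two positive integer parameters, the number of rounds $n$ and the cell length $K$.

\paragraph{Items and barriers.}
Round $t$ consists of a \emph{flat} $F_t$ of height $1$, followed by a \emph{pole} $P_t$ of height $t$. Divide the vertical axis into \emph{cells} $[jK,(j+1)K)$ for $j=0,1,\ldots$. A flat is a \emph{barrier} if the algorithm puts its bottom into a cell that contains the bottom of no earlier flat.

\paragraph{Choice of widths.}
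Each item has an exponent $c$. A pole has width $2^{-c}$ and a flat has width $1-2^{-c}$. Algorithm~\ref{alg:adv} chooses the exponents by bisection.

\begin{algorithm}[H]
\caption{\AB}
\label{alg:adv}
\begin{algorithmic}[1]
\State $(a,b)\gets(1,\,1+4^n)$
\For{$t=1,\ldots,n$}
  \State $c\gets(a+b)/2$; release $F_t$ with width $1-2^{-c}$ and height $1$
  \If{$F_t$ is a barrier}
    \State $b\gets c$ \Comment{all later exponents are smaller}
  \Else
    \State $a\gets c$ \Comment{all later exponents are larger}
  \EndIf
  \State $c\gets(a+b)/2$; release $P_t$ with width $2^{-c}$ and height $t$
  \State $a\gets c$ \Comment{all later exponents are larger}
\EndFor
\end{algorithmic}
\end{algorithm}

The interval $(a,b)$ has initial length $2^{2n}$ and is halved $2n$ times. The exponents are therefore distinct integers between $2$ and $4^n$. In particular, all flats are wide and the poles have total width less than $1/2$, so the input is slim.

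\begin{lemma}\label{lem:conflict}
The pole $P_t$ conflicts with every flat $F_i$ with $i>t$ and with every barrier $F_i$ with $i\le t$. If $F_i$ is not a barrier, then $F_i,P_i,P_{i+1},\ldots,P_n$ have total width less than $1$.
\end{lemma}

\begin{proof}
A pole and a flat conflict exactly when the pole has the smaller exponent. Every item after a pole has a larger exponent than that pole, and every item after a barrier has a smaller exponent than that barrier. This proves the first statement. If $F_i$ has exponent $c$ and is not a barrier, then $P_i,\ldots,P_n$ have distinct integer exponents above $c$. Their widths sum to less than $2^{-c}$.
\end{proof}

\paragraph{Offline feasibility.}
Let $\sigma_t$ consist of the first $t$ rounds, and let $\beta_t$ be the number of barriers in $\sigma_t$.

\begin{lemma}\label{lem:offline}
In both problems, $\OPT(\sigma_t)\le t+\beta_t$.
\end{lemma}

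\begin{proof}
Stand the poles on the bottom of the strip in the order $P_t,P_{t-1},\ldots,P_1$, starting at the left wall and leaving no gaps. Put each flat $F_i$ that is not a barrier against the right wall, with extent $[i-1,i]$. The poles that rise above height $i-1$ are $P_t,\ldots,P_i$, and by Lemma~\ref{lem:conflict} they lie to the left of $F_i$. Stack the barriers above height $t$. This is a strip packing of height $t+\beta_t$, and its extents also form a feasible schedule.
\end{proof}

\section{Analysis for Slim Inputs}\label{sec:analysis}

Suppose that $\mathcal A$ is $\rho$-competitive on slim inputs, where $1\le\rho<4$. Put $\eta:=(4-\rho)/4\in(0,1)$, and choose an integer $K>\rho$ with
\[
\frac{\rho}{1-\rho/K}\le4-2\eta.
\]
We fix $n$ in Section~\ref{sec:global}. Run \AB{} against $\mathcal A$, and let $M_t:=\mathcal A(\sigma_t)$. Different barriers have their bottoms in different cells, so $\beta_t\le M_t/K+1$. Lemma~\ref{lem:offline} gives $M_t\le\rho(t+1+M_t/K)$, and hence
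\begin{equation}
M_t\le(4-2\eta)(t+1)\qquad(1\le t\le n).
\label{eq:budget}
\end{equation}
From here on we use only~\eqref{eq:budget} and the conflicts between items. The argument therefore covers both problems.

\subsection{The local phase inequality}

\paragraph{Rooms.}
Consider the algorithm's solution after round $n$, and remove the extents of all $n$ flats from $(0,\infty)$. We call the remaining open intervals \emph{rooms}. A pole may stand beside some flats, but the barriers confine all of it except its ends to one room.

\begin{lemma}\label{lem:core}
Let $2K<t\le n$, and let $[z,z+t]$ be the extent of $P_t$. Then $(z+K,z+t-K)$ is contained in a room.
\end{lemma}

\begin{proof}
Flats released after $P_t$ conflict with it, so their extents miss this interval. Consider a flat released before $P_t$, with bottom $x$. The first flat with its bottom in the same cell is a barrier, which was also released before $P_t$. Its bottom $x'$ satisfies $|x-x'|<K$. By Lemma~\ref{lem:conflict}, either $x'+1\le z$ or $x'\ge z+t$. Thus $x+1<z+K$ or $x>z+t-K$.
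\end{proof}

\paragraph{Phase decomposition.}
A \emph{record} is a room that is longer than every room below it. Number the records $1,2,\ldots$ from the bottom, and let record $i$ be $(y_i,y_i+H_i)$. The last record is the unbounded room, whose length is $\infty$. Put
\[
H_0:=S_0:=0,\qquad S_i:=H_1+\cdots+H_i.
\]
Informally, phase $i$ lasts as long as record $i$ is long enough for the arriving poles. The sum $S_i$ is the credit used up to that phase, since no flat ever occupies these rooms. The next lemma combines two restrictions on the following record. It must begin low enough to receive the next pole, and it must end low enough for the flats that no longer fit beneath it.

\begin{lemma}\label{lem:phase}
Let $C:=24K+32$. If $i\ge0$ and $3H_i+C\le n$, then record $i+1$ is bounded and
\[
H_{i+1}\le(9-6\eta)H_i-4S_i+C.
\]
\end{lemma}

\begin{proof}
Record $i+1$ exists because $H_i$ is finite. Let $t:=\lfloor H_i\rfloor+2K+1\le n$. By Lemma~\ref{lem:core}, a part of the extent of $P_t$ of length $t-2K>H_i$ lies in one room. Every room below record $i+1$ has length at most $H_i$, so this part begins at or above $y_{i+1}$. By~\eqref{eq:budget},
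\[
y_{i+1}+H_i\le M_t\le(4-2\eta)(H_i+2K+2),
\]
and therefore
\begin{equation}
y_{i+1}\le(3-2\eta)H_i+8K+8.
\label{eq:pole}
\end{equation}

The extents of the flats have length $1$, have disjoint interiors, and avoid the first $i$ records. Thus at most $y_{i+1}-S_i$ flats lie below record $i+1$. Let $t':=\lfloor y_{i+1}-S_i\rfloor+1$. By~\eqref{eq:pole}, $t'\le n$, and one of $F_1,\ldots,F_{t'}$ must lie above record $i+1$. Hence that record is bounded and
\[
y_{i+1}+H_{i+1}\le M_{t'}\le4(y_{i+1}-S_i+2).
\]
This says that $H_{i+1}\le3y_{i+1}-4S_i+8$. Substituting~\eqref{eq:pole} proves the lemma.
\end{proof}

\subsection{Global bound and a matching algorithm}\label{sec:global}

\begin{theorem}\label{thm:lower}
Let $\rho<4$. No deterministic online strip packing algorithm is $\rho$-competitive, even on slim inputs. The same holds for parallel job scheduling on $m$ machines whenever $m$ is sufficiently large in terms of $\rho$.
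\end{theorem}

\begin{proof}
Suppose otherwise, and keep the notation above. Set
\[
B:=C/\eta,\qquad J:=\lceil25/\eta\rceil,\qquad n:=\lceil40\cdot5^JB\rceil.
\]
These numbers depend only on $\rho$. For scheduling, let $m\ge m_0:=2^{4^n}$ and replace each $2^{-c}$ in Algorithm~\ref{alg:adv} by $2^{-c}m_0/m$. Every job then needs an integral number of machines, and all the preceding lemmas remain valid.

Let $j\ge1$ be the first index with $H_j\ge B$. Since $H_{j-1}<B$, Lemma~\ref{lem:phase} applies to $j-1$ and gives $H_j\le10B$. Suppose that $j\le i\le j+J$ and $B\le H_i\le10\cdot5^{i-j}B$. Then $C\le\eta H_i$ and $3H_i+C\le4H_i\le n$. Lemma~\ref{lem:phase} and $S_i\ge H_i$ yield
\begin{equation}
H_i<H_{i+1}\le(9-\eta)H_i-4S_i\le5H_i.
\label{eq:rec}
\end{equation}
By induction, \eqref{eq:rec} holds for all $i=j,\ldots,j+J$.

For these indices, let $x_i:=S_i/H_i\ge1$ and $D_i:=9-\eta-4x_i$. Then \eqref{eq:rec} reads $1<H_{i+1}/H_i\le D_i\le5$. For $i<j+J$ we have $x_{i+1}=1+x_iH_i/H_{i+1}$, and so
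\[
x_{i+1}-x_i\ \ge\ \frac{x_i-(x_i-1)D_i}{D_i}
\ =\ \frac{(2x_i-3)^2+\eta(x_i-1)}{D_i}.
\]
If $x_i\le5/4$, the first term of the last numerator is at least $1/4$. Otherwise the second term is at least $\eta/4$. In both cases $x_{i+1}-x_i\ge\eta/20$. It follows that $x_{j+J}\ge1+J\eta/20\ge9/4$. This gives $D_{j+J}<0$, a contradiction.
\end{proof}

\paragraph{A matching algorithm.}
For $\eta=0$, the increment in the proof vanishes at $x_i=3/2$. This suggests keeping the credit below $3/2$ times the length of the newest room. Ratio $4$ is enough to do so.

\begin{theorem}\label{thm:slim}
There is an online algorithm that packs every slim input to height at most $4\max\{W,\hmax\}$. Consequently, the optimal deterministic competitive ratio on slim inputs is exactly $4$, both for strip packing and for parallel job scheduling with an arbitrary number of machines.
\end{theorem}

\begin{proof}
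Assign disjoint horizontal ranges to the narrow items, from left to right in order of arrival. It remains to choose the extents so that no wide item overlaps another item vertically.

Let $W$ and $L:=\max\{W,\hmax\}$ refer to the items seen so far, including the current one. The algorithm maintains a credit $S\le3L$. After any update of $S$, it places a wide item with its top at $S+W\le4L$. It is always in one of two states.
\begin{itemize}
\item \emph{Closed.} All items lie below $S+W$. A designated interval of length $H$ below $S+W$, the room, is free of wide items. Moreover, $S\le3H/2$.
\item \emph{Open.} There is a level $y$ with $2S\le y\le3L$ and $S+W\le y$. Every item either lies below $S+W$ or is a narrow item with bottom $y$.
\end{itemize}
The initial state is closed, with $S=H=0$.

In the closed state, a wide item is stacked without changing $S$, and a narrow item of height at most $H$ goes into the room. For a taller narrow item we set $y:=3L$, put the item's bottom at $y$, and pass to the open state. Since $H<L$, we have $2S\le3H\le y$ and $S+W\le5L/2\le y$, as required.

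In the open state, every narrow item has its bottom at $y$, and hence its top at most $4L$. A wide item of height $h$ is stacked without changing $S$ if $S+W\le y$. Otherwise
\[
L\ge W>y-S\ge y/2\ge S.
\]
Let $z:=S+W-h$ be the previous top of the stack. Set $H:=3L-S$, designate $[z,z+H]$ as the room, and then set $S:=3L$. The bottom of the new item is at $z+H=3L+W-h\ge3L\ge y+L$, which is above all earlier items. Since $H\ge2L$, the new credit satisfies $S\le3H/2$, and the state is closed again.

The final claim follows from~\eqref{eq:opt} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Upper Bounds for Arbitrary Inputs}\label{sec:upper}

When the narrow items no longer fit side by side, their area has to pay for additional height. Both algorithms in this section place each wide item alone, directly above all the space allocated so far.

\subsection{Strip packing}\label{sec:strip}

\paragraph{Placement rule.}
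Let $r:=1+\sqrt{3/7}=1.6546\ldots$ and $\alpha:=4r/3>2$. For each integer power $s$ of $r$, the narrow items with height in $(s/r,s]$ form a class. An item is \emph{medium} if $1/3\le w\le1/2$, and it is \emph{low} if it is medium and $h\le7s/9$. Each class has its own \emph{full shelves} of height $s$ and \emph{low shelves} of height $7s/9$. A shelf spans the width of the strip, is opened above all allocated space, and is filled from left to right.

An item that is not low goes onto the earliest full shelf of its class on which it fits, or onto a new full shelf if there is none. A low item goes onto the first full shelf of its class if it fits there; this shelf is opened if it does not yet exist. The remaining low items are packed two to a low shelf.

\begin{lemma}\label{lem:shelf}
If the class with parameter $s$ has area $A_s$, its shelves have total height at most $\alpha A_s+s$.
\end{lemma}

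\begin{proof}
Give each item the charge $\alpha wh/s$. This is at least $4w/3$ for every item. For a medium item that is not low, it is at least $28rw/27\ge5w/3$. Suppose that the class has $k\ge1$ full shelves and $l\ge0$ low shelves. We must show that the total charge is at least $k-1+7l/9$.

The low shelves hold at least $2l-1$ items, each of charge at least $4/9$. If $k=1$ and $l=0$, there is nothing to prove. If $k=1$ and $l\ge1$, the items on the full shelf and the first item on a low shelf have total width above $1$. The total charge is then at least $4/3+(2l-2)\cdot4/9\ge7l/9$.

Now let $k\ge2$. The low shelves have charge at least $7l/9-1/3$, so it suffices to find charge $k-2/3$ on the full shelves. Let $f_i$ be the occupied width of the $i$th full shelf. Every item on a later full shelf is wider than $1-f_i$ and is not low. In particular, for $i<k$, shelf $i$ has $f_i>1/2$ and holds at least two items, and shelves $i$ and $k$ together have charge at least $4/3$.

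A shelf with $f_i\ge3/4$ has charge at least $1$. If this holds for all $i<k$, we are done. Otherwise let $i<k$ be the first index with $f_i<3/4$. Any later shelf with occupied width at least $2/3$ has charge at least $1$. Indeed, if it holds three or more items, its occupied width exceeds $3/4$. If it holds fewer, one of them is medium, and the charge is at least $8/9+1/9$. Hence we are also done if $f_j\ge2/3$ for all $j<k$, by pairing shelves $i$ and $k$.

Finally, let $j$ be the first index with $f_j<2/3$, where $i\le j<k$. All items on later shelves are medium. Each shelf strictly between $j$ and $k$ therefore has charge at least $10/9$, and shelves $j$ and $k$ together have charge at least
\[
\tfrac43f_j+\tfrac53(1-f_j)\ge\tfrac{13}9.
\]
Every shelf before $j$ has charge at least $1$, except possibly shelf $i$, whose charge is then at least $8/9$. The total is at least $k-2+13/9-1/9=k-2/3$.
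\end{proof}

\begin{theorem}\label{thm:strip}
The algorithm above is $\rho$-competitive for strip packing, where $\rho=(10+2\sqrt{21})/3=6.3883\ldots$.
\end{theorem}

\begin{proof}
The height of a wide item is at most twice its area, and $\alpha>2$. Every nonempty class has $s<r\hmax$. Summing Lemma~\ref{lem:shelf} over the classes bounds the height by
\[
\frac{4r}3A+\frac{r^2}{r-1}\hmax
\le\left(\frac{10}3+\frac{7(r-1)}3+\frac1{r-1}\right)\OPT(\sigma)
=\frac{10+2\sqrt{21}}3\OPT(\sigma).\qedhere
\]
\end{proof}

\subsection{Parallel jobs}

\paragraph{Placement rule.}
Narrow jobs are scheduled in time intervals called \emph{windows}. Inside a window, we measure time from its beginning. The window's \emph{offer} to a job of width $w$ and height $h$ is the earliest time $s$ that precedes no start time in the window and at which the load is at most $1-w$. The window \emph{accepts} the job, and starts it at $s$, if $s+h$ is at most the window's length. Machines that are idle at time $s$ have no later jobs in the window, so the job can be given its machines immediately. By induction over the accepted jobs, the load exceeds $1/2$ throughout $[0,s)$.

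A narrow job tries the second newest window and then the newest one. If neither accepts it, we append a new window to the allocated time and start the job at its beginning. Its length is chosen so that the total length of all windows becomes
\begin{equation}
S':=4L+\max\{L,V\}.
\label{eq:new}
\end{equation}
Here $V$ is twice the area of the narrow jobs so far, including the current one, and $L$ is the maximum of $V/2$ and their heights. Note that
\begin{equation}
S'\ge5L\qquad\text{and}\qquad S'\ge4L+V\ge3V.
\label{eq:new-bounds}
\end{equation}
Lemma~\ref{lem:invariant} shows that the new window is long enough for the job.

\paragraph{Local accounting.}
For a window with load function $\ell$, define its \emph{debt} and its \emph{credit} as
\[
\int(1-2\ell(t))\,dt\qquad\text{and}\qquad\int\max\{0,1-2\ell(t)\}\,dt,
\]
respectively. The debt is the window's length minus twice the area of its jobs. Adding a job increases neither the debt, nor the credit, nor the debt minus the credit, and this last quantity is never positive. Once a window has refused a job of height $h$, its credit is less than $h$, because its load exceeds $1/2$ before the offer.

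A phase is the period during which one window is the newest. Let $H$ be the length of that window, and let $S$ be the total length of all windows. Let $d$ be the total debt of all windows other than the newest. Let $\mu$ be the credit of the second newest window, or $0$ if there is none, and put $p:=d-\mu$. Within a phase, $d$ and $p$ do not increase. Every job in the newest window has height at least $\mu$, since the second newest window, if any, refused it. This allows these jobs to repay credit.

\begin{lemma}\label{lem:repay}
If the newest window makes an offer $s>0$ to a job of width $w$, then twice the area of the jobs already in that window is at least $s+(1-2w)\mu$.
\end{lemma}

\begin{proof}
A positive offer is either a completion time or an earlier positive offer. By induction it is a completion time, so $s\ge\mu$.

We claim that the jobs whose extents contain $s$ have total width above $1-w$. If $s$ is later than every start time, the load just before $s$ exceeds $1-w$. Otherwise, consider the first job that was started at $s$. It did not fit beside the jobs running just before $s$, so together with them it has width above $1$. This proves the claim.

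Each of these jobs runs for at least $\mu$ time units within $[s-\mu,s+\mu]$. The load exceeds $1/2$ on $[0,s-\mu)$. The area is therefore at least $(s-\mu)/2+(1-w)\mu$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Every new window is long enough for its first job, and in every phase
\begin{equation}
S\le3H,\qquad d\le H,\qquad d\le\tfrac25S,\qquad p\le\tfrac14S,\qquad p+2d\le S.
\label{eq:inv}
\end{equation}
\end{lemma}

\begin{proof}
The first window has length at least $5L$, and in the first phase $S=H$ and $d=p=0$. The inequalities persist within a phase. Suppose that a phase ends with the refusal of a job of width $w$ and height $h$, to which the newest window offered time $s$. Scale time so that $S=1$.

Let $d'$ be the total debt of all existing windows. The next phase has total length $S'$, newest length $S'-1$, debt $d'$, and a value $p'\le d$ in place of $p$. Thus~\eqref{eq:inv} for the next phase follows from
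\begin{equation}
S'\ge\max\left\{\tfrac32,\ \ 1+d',\ \ \tfrac52d',\ \ 4d,\ \ d+2d'\right\}.
\label{eq:goal}
\end{equation}
This also gives $S'-1\ge S'/3\ge5L/3\ge h$, so the job fits.

If $s=0$, then $h>H$ and so $S'\ge5H$. Now~\eqref{eq:goal} follows from $1\le3H$, $d\le H$, and $d'\le d+H\le2H$.

Suppose that $s>0$, and put
\[
\theta:=2w\in(0,1],\qquad\tau:=H-s<h,\qquad u:=(1-\theta)p+\theta d,\qquad\lambda:=\frac{1-u}{3-\theta}.
\]
Lemma~\ref{lem:repay} gives $d'\le d+\tau-(1-\theta)\mu=u+\tau$. Hence
\[
V=1-d'+\theta h\ \ge\ 1-u-(1-\theta)\tau\ =\ 2\lambda-(1-\theta)(\tau-\lambda).
\]
Let $e:=\max\{0,\tau-\lambda\}$. By~\eqref{eq:new-bounds}, we may use $S'\ge3V$ when $e=0$ and $S'\ge4\tau+V$ when $e>0$. In both cases,
\[
S'\ge6\lambda+3e\qquad\text{and}\qquad d'\le u+\lambda+e.
\]
No coefficient of $d'$ in~\eqref{eq:goal} exceeds $3$. Its five requirements therefore follow, in order, from
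\begin{equation}
\lambda\ge\tfrac14,\qquad5\lambda\ge1+u,\qquad7\lambda\ge5u,\qquad3\lambda\ge2d,\qquad4\lambda\ge d+2u.
\label{eq:five}
\end{equation}
By~\eqref{eq:inv}, we have $u\le\frac14+\frac{3\theta}{20}$. Consequently,
\[
\lambda\ \ge\ \frac3{20}+\frac3{10(3-\theta)}\ \ge\ \max\left\{\frac14+\frac\theta{30},\ \frac{9+3\theta}{40}\right\},
\]
where the last two expressions are the tangents to the convex middle expression at $\theta=0$ and $\theta=1$. The first tangent gives $\lambda\ge\frac14$ and $5\lambda\ge\frac54+\frac\theta6\ge1+u$. The second gives
\[
7\lambda\ge\frac{63+21\theta}{40}\ge\frac54+\frac{3\theta}4\ge5u
\qquad\text{and}\qquad
4\lambda\ge\frac25+2\left(\frac14+\frac{3\theta}{20}\right)\ge d+2u.
\]
Finally, \eqref{eq:inv} implies $1-p\ge2d$ and $1-d\ge4d/3$. Thus
\[
1-u=(1-\theta)(1-p)+\theta(1-d)\ge\tfrac23(3-\theta)d,
\]
which is $3\lambda\ge2d$. This proves~\eqref{eq:five}.
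\end{proof}

\begin{theorem}\label{thm:jobs}
The window algorithm is $6$-competitive for parallel job scheduling on any number of machines.
\end{theorem}

\begin{proof}
The algorithm is well defined by Lemma~\ref{lem:invariant}. If there are no narrow jobs, its schedule is optimal. Otherwise, let $L$ and $V$ be the values used in~\eqref{eq:new} for the last window, and let $W$ and $A$ refer to the whole input. Then $L\le\OPT(\sigma)$ and $W\le\OPT(\sigma)$. The wide jobs have area at least $W/2$, so $V+W\le2A$. By~\eqref{eq:opt}, the makespan is at most
\[
4L+\max\{L+W,\ V+W\}\le6\OPT(\sigma).\qedhere
\]
\end{proof}

For arbitrary inputs, the optimal deterministic ratio now lies in $[4,6.389]$ for strip packing and in $[4,6]$ for parallel jobs. Its exact value is open in both cases. By Theorem~\ref{thm:slim}, any lower bound above $4$ must use narrow items that cannot all stand side by side.

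\section*{Use of generative AI}
The results and the text of this paper were produced by an AI system. The proofs have not been machine-checked.

\end{document}
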